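\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\src}{\operatorname{in}}
\newcommand{\tgt}{\operatorname{out}}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\lphi}{\underline{\varphi}}
\newcommand{\uphi}{\overline{\varphi}}

\title{Gaps and undecidability in Diophantine spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the joint spectrum of the ordinary and uniform exponents of rational approximation to a point of $\R^d$ is not semialgebraic for any $d\ge4$, in contrast with Laurent's theorem for $d=3$. In fact, the integers are definable over the real field from the spectrum of just three of these exponents. They are also definable from the spectrum of the Schmidt--Summerer exponents. By linking templates which simulate longer and longer computations, we further construct a finite family of exponents for which membership of rational points in the spectrum is undecidable.
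\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectra}
A transference theorem is an inequality between exponents of Diophantine approximation. This paper asks whether finitely many such inequalities can account for all the relations among the classical exponents. We begin with Roy's general framework \cite{Ro3}.

Let $\U_d$ be the set of points of $\R^d$ with $\Q$-linearly independent coordinates. For $u\in\U_d$ and $q\ge0$, let $L_u(q)=(L_{u,1}(q),\dots,L_{u,d}(q))$ list the logarithms of the successive minima, with respect to $\Z^d$, of the body
\[
\{x\in\R^d:\ \|x\|\le1,\ |x\cdot u|\le e^{-q}\}.
\]

\begin{defn}[Spectrum of a family of exponents]
For a linear map $T=(T_1,\dots,T_N):\R^d\to\R^N$, put
\[
\mu_T(u):=\Big(\liminf_{q\to\infty}\frac{T_i(L_u(q))}{q}\Big)_{i=1}^N,
\qquad \Spec(T):=\mu_T(\U_d).
\]
\end{defn}

A set is \emph{semialgebraic} if it is a finite union of sets cut out by finitely many polynomial equations and inequalities. Roy \cite{Ro3} showed that every spectrum is compact and connected, and is semialgebraic when $d\le3$. For $d\ge4$, Rivard-Cooke and Roy \cite{RR1} constructed $d+1$ linear forms whose spectrum is not semialgebraic. Those forms were designed for the purpose, and the question remained open for the exponents which arise in practice.

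\subsection{Results for the classical exponents}
Let $0\le j\le d-2$. Following Schmidt \cite{Sc} and Laurent \cite{La2}, let $\omega_j(u)$ (respectively $\hw_j(u)$) be the supremum of those $\omega$ such that, for arbitrarily large $R$ (respectively all large $R$), some rational subspace $S\subset\R^d$ of dimension $j+1$ satisfies
\[
H(S)\le R,\qquad H(S)\operatorname{dist}(u,S)\le R^{-\omega}.
\]
Here $H(S)$ is the covolume of $S\cap\Z^d$ in $S$. In projective terms, $\omega_1$ and $\omega_2$ measure approximation by rational lines and rational planes. A second standard family, due to Schmidt and Summerer \cite{SS}, is
\[
\lphi_j(u):=\liminf_{q\to\infty}\frac{L_{u,j}(q)}q,\qquad
\uphi_j(u):=\limsup_{q\to\infty}\frac{L_{u,j}(q)}q\qquad(1\le j\le d).
\]

For $d=3$, Laurent \cite{La1} described the joint spectrum of all the $\omega_j,\hw_j$ by explicit polynomial conditions. Its description for $d\ge4$ is recorded as an open problem in \cite[\S2]{Ro2}. Marnat \cite{Ma} showed that it has nonempty interior, and several of its projections have been computed and found to be semialgebraic. These include the spectrum of $(\omega_0,\dots,\omega_{d-2})$ \cite{Ro2}, those of $(\hw_0,\omega_0)$ and $(\hw_{d-2},\omega_{d-2})$ \cite{MM}, and that of $(\hw_1,\omega_1)$ for $d=4$ \cite{RR2}. In \cite{RR2}, Rivard-Cooke and Roy find signs of a complicated boundary for $(\hw_2,\omega_2)$ when $d=5$, and remark that the only spectra known not to be semialgebraic are artificial.

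Our starting point is that $\omega_2$ can be forced to lie near an \emph{integer} power of $\hw_1$.

\begin{thm}\label{thm:gaps}
Let $d\ge4$ and $A\ge10$.
\begin{enumerate}
\item[(a)] If $u\in\U_d$ satisfies $\hw_1(u)\ge A$ and $\omega_1(u)\le A^2+1$, then either $\omega_2(u)=\infty$, or there is an integer $k\ge3$ with
\begin{equation}\label{eq:window}
(A-1)^k\le\omega_2(u)\le(A+1)^k .
\end{equation}
\item[(b)] For every integer $k\ge3$, \eqref{eq:window} holds for some $u\in\U_d$ with $\hw_1(u)=A$ and $A^2\le\omega_1(u)\le A^2+1$. When $d=4$ one can take $\omega_1(u)=A^2$.
\end{enumerate}
\end{thm}

For instance, with $A=10$ the range $1331<\omega_2<6561$ is forbidden, although values on both sides of it occur. The number of such gaps tends to infinity with $A$, which is impossible in a semialgebraic family. Our main result says more. A set is \emph{definable} from $E\subset\R^N$ if it is given by a first-order formula over $\R$ using $+$, $\cdot$, $<$ and membership in $E$.

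\begin{thm}\label{thm:main}
Let $d\ge4$, and let $E$ be either of the sets
\[
\{(\hw_1,\omega_1,\omega_2)(u):u\in\U_d\}\cap\R^3,\qquad
\{(\lphi_{d-3},\uphi_{d-3},\lphi_{d-2},\uphi_{d-2})(u):u\in\U_d\}.
\]
Then $\Z$ is definable from $E$. Consequently, neither the joint spectrum of all the $\omega_j,\hw_j$ nor that of all the $\lphi_j,\uphi_j$ is semialgebraic, or even definable in an o-minimal expansion of the real field.
\end{thm}

Thus Laurent's theorem has no analogue in any higher dimension. By Wilkie's theorem \cite{Wi}, allowing exponentials and logarithms in the inequalities does not help. Moreover, the first-order theory of $(\R,+,\cdot,E)$ interprets arithmetic and is therefore undecidable.

Rivard-Cooke and Roy \cite{RR1} asked for the least $N$ for which a non-semialgebraic spectrum exists in a given dimension $d\ge4$. By \eqref{eq:exponents} below, Theorem \ref{thm:main} lowers their bound $d+1$ to $3$. Since $N=1$ is excluded by connectedness, the answer is $2$ or $3$.

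\subsection{Computation inside a spectrum}
A set which is not semialgebraic might still admit a test for membership. For general families of exponents, this fails too.

\begin{thm}\label{thm:undec}
Let $\mathcal H\subset\Z_{\ge0}$ be recursively enumerable. For every sufficiently large $d$ there is a linear map $T:\R^d\to\R^N$ with rational coefficients such that, for all $k\in\Z_{\ge0}$,
\[
(0,\dots,0,\ 2^{-k}-1,\ -2^{-k},\ -1)\in\Spec(T)\iff k\notin\mathcal H .
\]
In particular, there is a fixed rational $T$ for which no algorithm decides whether a given rational point lies in $\Spec(T)$.
\end{thm}

\begin{rem}
We do not settle whether the spectrum of a \emph{pair} of exponents can fail to be semialgebraic, nor whether membership is undecidable for the two classical families.
\end{rem}

\subsection{Origins of the method}
The proofs do not depend on this subsection. Lachman, Rao, Shapira and Yifrach \cite[\S4]{LRSY} construct $k$-divergent lattices by linking longer and longer initial segments of one template. The original template then reappears as an accumulation point of the new one, where its behaviour can be read off. We use this idea with dilations in place of translations. In \S\ref{sec:machines} we link longer and longer initial segments of a computation, and in \S\ref{sec:simulation} we recover the whole computation from an accumulation point. Rescaling and gluing of templates also appear in \cite{Ro3}.

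Theorem \ref{thm:gaps} concerns templates linked from segments of $k-2$ steps, and shows that the exponents detect $k$. The nearly geometric growth used there is the mechanism behind Jarn\'ik's inequality \cite{Ja} for $d=3$. Defining $\Z$ by comparing two geometric progressions is in the spirit of Hieronymi \cite{Hi}. We also borrow the coding of counters by powers of $1/2$ from the theory of hybrid automata \cite{HKPV}, and the use of convex hulls and large penalty terms to express alternatives from integer programming (see \cite{Ba}). Machines subject to small errors were studied in \cite{AB}.

\section{Templates}

Our templates are Roy's proper $d$-systems. They play, for one linear form, the role of the templates of \cite{DFSU}.

\begin{defn}[Templates]\label{def:template}
A \emph{template} is a continuous piecewise linear map $P=(P_1,\dots,P_d):[q_0,\infty)\to\R^d$, with locally finitely many pieces, such that $P_1(q)\to\infty$ and:
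\begin{enumerate}
\item[(a)] $0\le P_1(q)\le\dots\le P_d(q)$ and $P_1(q)+\dots+P_d(q)=q$;
\item[(b)] on each piece, one component has slope $1$ and the others are constant;
\item[(c)] if $P_l$ has slope $1$ just before $q$ and $P_{l'}$ has slope $1$ just after $q$, with $l<l'$, then $P_l(q)=\dots=P_{l'}(q)$.
\end{enumerate}
\end{defn}

To \emph{raise} $P_l$ to a value means to give it slope $1$ until it reaches that value. We rely on the following theorem of Roy; see \cite[Theorems 1.3 and 8.1]{Ro1}, or \cite[Theorem 4.2]{Ro2}. The condition $P_1\to\infty$ corresponds to linear independence, since $L_{u,1}$ is bounded exactly when $x\cdot u=0$ for some nonzero $x\in\Z^d$.

\begin{thm}[Roy]\label{thm:roy}
For each $u\in\U_d$ there is a template $P$ with $L_u-P$ bounded. For each template $P$ there is $u\in\U_d$ with $L_u-P$ bounded.
\end{thm}

We may therefore attach all exponents to templates, replacing $L_u$ by $P$. Put $S_l:=P_1+\dots+P_l$. By \cite[Proposition 3.1]{Ro2},
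\begin{equation}\label{eq:exponents}
1+\omega_j=\limsup_{q\to\infty}\frac{q}{S_{d-1-j}(q)},\qquad
1+\hw_j=\liminf_{q\to\infty}\frac{q}{S_{d-1-j}(q)}.
\end{equation}
A time $q$ with $P_l(q)=P_{l+1}(q)$ is called an \emph{$l$-contact}. Definition \ref{def:template}(c) gives:
\begin{equation}\label{eq:drop}
\text{if the slope of $S_l$ drops from $1$ to $0$ at $q$, then $q$ is an $l$-contact.}
\end{equation}

\begin{defn}[Accumulation points]
An \emph{accumulation point} of a template $P$ is a locally uniform limit $Q:(0,\infty)\to\R^d$ of maps $q\mapsto P(q_nq)/q_n$ with $q_n\to\infty$.
\end{defn}

By the Arzel\`a--Ascoli theorem, every sequence $q_n\to\infty$ has a subsequence along which the limit exists. The map $Q$ need not be piecewise linear, but its components are continuous and nondecreasing and satisfy Definition \ref{def:template}(a). Contacts of $Q$ are defined as for $P$.

\begin{lem}\label{lem:switch}
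Let $Q$ be an accumulation point of a template, with no $l$-contact in $(q',q'')$, where $0<q'<q''$. Then there is $q_*\in[q',q'']$ such that $Q_1,\dots,Q_l$ are constant on $[q',q_*]$ and $Q_{l+1},\dots,Q_d$ are constant on $[q_*,q'']$.
\end{lem}

\begin{proof}
For a template this is \eqref{eq:drop}. On a compact subinterval of $(q',q'')$, the rescaled templates converging to $Q$ eventually have no $l$-contact. A limit point of their times $q_*$ serves for $Q$ on that subinterval. Now exhaust $(q',q'')$ by such subintervals and take a limit point again.
\end{proof}

\section{Existence of templates with prescribed lag}\label{sec:lag}

In this section and the next, $d\ge4$ and we abbreviate
\[
p=P_{d-3},\quad x=P_{d-2},\quad y=P_{d-1},\quad z=P_d,\quad c=S_{d-3},\quad m=c+x .
\]
Thus $\hw_1$ and $\omega_1$ are the lower and upper limits of $(y+z)/m$, and $\omega_2$ is the upper limit of $(q-c)/c$.

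The function $z$ is constant on every interval where $m$ has slope $1$. Since $m\to\infty$ and $z\ge q/d$, its values on such intervals form a sequence $z_1<z_2<\cdots$ tending to infinity.

\begin{defn}[Rounds, renewals and lag]
The \emph{$i$-th round} $[s_i,e_i]$ is the smallest closed interval containing all intervals on which $m$ has slope $1$ and $z=z_i$. Then $e_i<s_{i+1}$, and $p,x,c,m$ are constant on $[e_i,s_{i+1}]$. Denote their values there by $p_i,x_i,c_i,m_i$.

An index $i$ is a \emph{renewal} if $c_{i+1}>c_i$. There are infinitely many renewals, since $c\to\infty$. For large $j$ let $r(j)$ be the largest renewal smaller than $j$. The \emph{lag} of $P$ is
\[
\ell(P):=\limsup_{j\to\infty}\,(j-r(j))\in\{1,2,\dots\}\cup\{\infty\}.
\]
\end{defn}

\begin{lem}\label{lem:rounds}
For every template and every $i$:
\begin{enumerate}
\item[(a)] $y(e_i)=x_i$;
\item[(b)] $z_i\le y(s_{i+1})\le x_{i+1}$;
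\item[(c)] $p_{i+1}\ge x_i$ if $i$ is a renewal, and $p_{i+1}=p_i$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply \eqref{eq:drop} with $l=d-2$ at $e_i$.

For (b), apply it with $l=d-1$ at the last time when $z=z_i$. That time precedes $s_{i+1}$, so $z_i\le y(s_{i+1})\le y(e_{i+1})=x_{i+1}$.

If $i$ is a renewal, apply it with $l=d-3$ at the first time when $c=c_{i+1}$. That time lies in $(s_{i+1},e_{i+1}]$, and there $p=x\ge x_i$. If $i$ is not a renewal, every summand of $c$ is constant on $[e_i,e_{i+1}]$.
\end{proof}

\begin{exmp}[A template of lag $\ell$]\label{ex:lag}
Fix $A\ge10$ and an integer $\ell\ge1$. We construct $P$ on successive intervals $[e_i,e_{i+1}]$, $i\ge0$, keeping $0<P_1<\dots<P_{d-2}=P_{d-1}<P_d$ at each $e_i$, together with
\begin{equation}\label{eq:invariant}
x_i+z_i=Am_i,\qquad c_i\le m_i/A .
\end{equation}
To start, take $x_0=1$, take the lower components small and distinct, and define $z_0$ by \eqref{eq:invariant}. Given $P(e_i)$, set
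\[
x_{i+1}=z_i,\qquad
c_{i+1}=\begin{cases}m_i-P_1(e_i)&\text{if }\ell\mid i,\\ c_i&\text{otherwise,}\end{cases}
\qquad z_{i+1}=Am_{i+1}-x_{i+1},
\]
where $m_{i+1}=c_{i+1}+x_{i+1}$. Note that $z_{i+1}\ge(A-1)z_i$. Proceed as follows.
\begin{enumerate}
\item Raise $y$ to $z_i$ and then $z$ to $z_{i+1}$. The time is now $s_{i+1}$.
\item If $\ell\mid i$, raise $P_l$ to $P_{l+1}(e_i)$ for $l=1,\dots,d-3$ in turn.
\item Raise $x$ to $z_i$. The time is now $e_{i+1}$.
\end{enumerate}
The slope passes to a higher index only at a contact, as Definition \ref{def:template}(c) requires.

By \eqref{eq:invariant}, $m_{i+1}=(A-1)m_i+c_i+c_{i+1}$. If $\ell\nmid i$, this gives $m_i\le m_{i+1}\le Am_i$. If $\ell\mid i$, it gives
\begin{equation}\label{eq:renewalgrowth}
m_{i+1}=Am_i+c_i-P_1(e_i)\in\big[Am_i,\ (A+A^{-1})m_i\big],
\end{equation}
while $c_{i+1}\le m_i$. In both cases \eqref{eq:invariant} holds for $i+1$. After $d-3$ further renewals $P_1$ is at least $x_i$, so $P_1\to\infty$. Hence $P$ is a template. Its rounds are the intervals $[s_i,e_i]$, and its lag is $\ell$.
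\end{exmp}

\begin{prop}\label{prop:existence}
The template of Example \ref{ex:lag} has $\hw_1=A$ and $A^2\le\omega_1\le A^2+1$, with $\omega_1=A^2$ if $d=4$. It also satisfies
\begin{equation}\label{eq:SS}
\uphi_{d-2}\le A^{-1},\qquad \lphi_{d-2}\ge(A+1)^{-2},\qquad \uphi_{d-3}\le A^{-2}.
\end{equation}
\end{prop}

\begin{proof}
The ratio $(y+z)/m$ increases from $A$ to $Am_{i+1}/m_i$ on $[e_i,s_{i+1}]$, and decreases back to $A$ on $[s_{i+1},e_{i+1}]$. The first assertion follows from the bounds on $m_{i+1}/m_i$. When $d=4$ we have $c_i=P_1(e_i)$ in \eqref{eq:renewalgrowth}.

Next, $q\ge(A+1)m\ge Ax$ throughout. On $[e_i,e_{i+1}]$ the ratio $q/x$ is largest when $x$ starts to rise. At that moment $q\le s_{i+1}+c_{i+1}\le(A^2+3)m_i$ and $x\ge(1-1/A)m_i$, so
\[
q/x\le A(A^2+3)/(A-1)\le(A+1)^2 .
\]
Finally, the local maxima of $p/q$ occur when $p$ stops rising. Then $\ell\mid i$, $p=x_i\le m_i$ and $q\ge s_{i+1}\ge A^2m_i$.
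\end{proof}

\section{Growth of the rounds and gaps in the spectrum}

We now show that, for an arbitrary template with exponents as above, the lag nearly determines $\omega_2$ and $\lphi_{d-3}$.

\begin{lem}\label{lem:growth}
Let $1<\rho<\sigma$, and let $P$ be a template with $\hw_1>\rho+1$ and $\omega_1<\rho(1+\sigma)$. Put $k=\ell(P)+2$, and read $\rho^\infty=\sigma^\infty=\infty$. Then
\begin{equation}\label{eq:twosided}
\frac{(\rho+1)\sigma}{\rho^2(\sigma-\rho)}\,\rho^k\le\omega_2\le\frac1{\lphi_{d-3}}\le\frac{\rho+2}{\rho}\,\sigma^k .
\end{equation}
If moreover $\uphi_{d-3}<\rho^{-2}$ and $\sigma\ge\rho+2$, then $1/\lphi_{d-3}\ge(\rho/\sigma)^2\rho^k$.
\end{lem}

\begin{proof}
All indices below are large. At $e_i$, Lemma \ref{lem:rounds}(a) gives $x_i+z_i\ge(\rho+1)m_i$, so $z_i\ge\rho m_i$. At $s_{i+1}$, part (b) gives $z_i+z_{i+1}\le\rho(1+\sigma)m_i$. Hence
\[
\rho m_{i+1}\le z_{i+1}\le\rho\sigma m_i .
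\]
Using part (b) again,
\begin{equation}\label{eq:geometric}
\rho m_i\le x_{i+1}\le m_{i+1}\le\sigma m_i .
\end{equation}
In particular
\begin{equation}\label{eq:shares}
x_i\ge\frac\rho\sigma\,m_i,\qquad c_i\le\frac{\sigma-\rho}{\sigma}\,m_i .
\end{equation}
Since $s_{i+1}\ge m_i+z_i+z_{i+1}$ and $e_{i+1}=m_{i+1}+x_{i+1}+z_{i+1}$, we also have
\begin{equation}\label{eq:times}
s_{i+1}\ge(1+\rho+\rho^2)m_i,\qquad e_{i+1}\le(\rho+2)\sigma m_i .
\end{equation}

Given $j$, put $i=r(j)$ and $k_j=j-i+2$, so that $\limsup k_j=k$. We have $c_j=c_{i+1}$ and, by Lemma \ref{lem:rounds}(c), $p_j=p_{i+1}\ge x_i$. For $q\in[e_j,e_{j+1}]$, the estimates \eqref{eq:geometric}--\eqref{eq:times} give
\[
\frac{q}{c(q)}\le\frac q{p(q)}\le\frac{e_{j+1}}{x_i}
\le\frac{(\rho+2)\sigma\cdot\sigma^{j-i}m_i}{(\rho/\sigma)m_i}
=\frac{\rho+2}{\rho}\,\sigma^{k_j}.
\]
At $q=s_{j+1}$ they give
\[
\frac{q-c}{c}\ge\frac{(\rho+\rho^2)m_j}{c_{i+1}}
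\ge(\rho+\rho^2)\,\rho^{j-i-1}\frac{\sigma}{\sigma-\rho}
=\frac{(\rho+1)\sigma}{\rho^2(\sigma-\rho)}\,\rho^{k_j}.
\]
Taking upper limits proves \eqref{eq:twosided}.

Under the additional hypotheses, $p_{i+1}\le e_{i+1}/\rho^2\le(\sigma/\rho)^2m_i$. Therefore
\[
s_{j+1}/p_j\ge\rho^2m_j/p_{i+1}\ge(\rho/\sigma)^2\rho^{k_j},
\]
which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Let $P$ be a template with $\hw_1\ge A$ and $\omega_1\le A^2+1$, and let $k=\ell(P)+2$. Put
\[
\rho=A-1,\qquad\sigma=A+\frac2{A-1},\qquad\text{so that}\qquad\rho(1+\sigma)=A^2+1 .
\]
This pair is a limit of pairs satisfying the hypotheses of Lemma \ref{lem:growth}. If $k=\infty$, the lemma gives $\omega_2=\infty$. Otherwise \eqref{eq:twosided} holds for $(\rho,\sigma)$ by continuity.

We have $\rho^2(\sigma-\rho)=A^2-1<(\rho+1)\sigma$, so $\omega_2\ge(A-1)^k$. Since $A\ge10$,
\[
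\sigma^3\le(A+\tfrac14)^3\le(A+1)^2(A-1).
\]
As $k\ge3$, it follows that $\omega_2\le\frac{A+1}{A-1}\sigma^k\le(A+1)^k$. With Theorem \ref{thm:roy}, this proves (a). For (b), apply the same conclusion to Example \ref{ex:lag} with $\ell=k-2$, and use Proposition \ref{prop:existence}.
\end{proof}

\begin{prop}\label{prop:SS}
Let $d\ge4$ and $A\ge27d$. If $u\in\U_d$ satisfies \eqref{eq:SS} and $\lphi_{d-3}(u)>0$, then
\[
(A-9d)^k\le1/\lphi_{d-3}(u)\le(A+9d)^k
\]
for some integer $k\ge3$. For each $k\ge3$, some such $u$ satisfies these inequalities.
\end{prop}

\begin{proof}
Let $P$ be a template satisfying \eqref{eq:SS}. Since $x\le m\le x+dp$, we have
\[
\limsup m/q\le(A+d)/A^2\le1/(A-d),\qquad \liminf m/q\ge(A+1)^{-2}.
\]
Thus $\hw_1\ge A-d-1$ and $\omega_1\le A^2+2A$. All the hypotheses of Lemma \ref{lem:growth} then hold with $\rho=A-2d$ and $\sigma=A+3d$. If $\lphi_{d-3}>0$, the lemma shows that $k=\ell(P)+2$ is finite and
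\[
(\rho^2/\sigma)^k\le1/\lphi_{d-3}\le(\sigma^2/\rho)^k .
\]
For $A\ge27d$ we have $\rho^2/\sigma\ge A-9d$ and $\sigma^2/\rho\le A+9d$.

For the last assertion take Example \ref{ex:lag} with $\ell=k-2$. It satisfies \eqref{eq:SS} by Proposition \ref{prop:existence}, and has $\lphi_{d-3}>0$ by \eqref{eq:twosided}.
\end{proof}

\section{Definability of the integers}

\begin{lem}\label{lem:define}
Let $C$ and $A_0>C+1$ be positive integers, and put $W_k(A)=[(A-C)^k,(A+C)^k]$. Let $F\subset\R^2$. Suppose that for every $A\ge A_0$ the fibre $F_A=\{w:(A,w)\in F\}$ is contained in $\bigcup_{k\ge3}W_k(A)$ and meets each of these intervals. Then $\Z$ is definable from $F$.
\end{lem}

\begin{proof}
For $A\ge A_0$ put $\varepsilon=A^{-1/2}$ and $A'=(1+\varepsilon)A$. Say that $w'\in F_{A'}$ \emph{matches} $w\in F_A$ if $w\le w'\le2w$. Call $w\in F_A$ \emph{good} if every element of $F_A$ not exceeding $w$ has a match. The family of sets
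\[
D_A:=\{\varepsilon^{-1}(w'/w-1):\ w\in F_A\text{ is good and }w'\text{ matches }w\}
\]
is definable from $F$. Hence so is
\[
D:=\{t:\ \forall\delta>0\ \ \exists A>A_0+1/\delta\ \ \exists t'\in D_A\ \ |t-t'|<\delta\}.
\]
It suffices to show that $D=\{3,4,5,\dots\}$.

Let $A$ be large; implied constants depend only on $C$. For $w\in W_k(A)$ and $w'\in W_l(A')$ we have $\log w=k(\log A+O(\varepsilon^2))$ and $\log w'=l(\log A+\varepsilon+O(\varepsilon^2))$. Therefore
\begin{equation}\label{eq:ratio}
\log(w'/w)=(l-k)(\log A+O(\varepsilon))+k\varepsilon(1+O(\varepsilon)).
\end{equation}
Put $K=\lceil1/\varepsilon\rceil$. For $k\le K$ we have $(A+C)^k<(A-C)^{k+1}$, so $W_k(A)$ lies to the left of all later intervals. Also, for $k\le K$, \eqref{eq:ratio} shows that a match requires $l=k$. For $k=l=K$ the right side of \eqref{eq:ratio} exceeds $\log2$. So the nonempty set $F_A\cap W_K(A)$ has no matched element, and every good $w$ lies in some $W_k(A)$ with $k<K$.

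By \eqref{eq:ratio} with $l=k$, an element of $D_A$ arising from such a $w$ is at least $k/2$ and equals $k+O(k^2\varepsilon)$. Along a convergent sequence of such elements with $A\to\infty$, the integers $k$ are therefore bounded, and the limit is an integer $\ge3$.

Conversely, fix $k\ge3$. For large $A$ and $3\le l\le k$, \eqref{eq:ratio} shows that every element of $F_{A'}\cap W_l(A')$ matches every element of $F_A\cap W_l(A)$. Hence the elements of $F_A\cap W_k(A)$ are good, and $k\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the first set $E$, let $F_A$ be the set of finite values of $\omega_2$ at points with $\hw_1\ge A$ and $\omega_1\le A^2+1$. For the second, let $F_A$ be the set of finite values of $1/\lphi_{d-3}$ at points satisfying \eqref{eq:SS}. In each case $F$ is definable from $E$. Lemma \ref{lem:define} applies, by Theorem \ref{thm:gaps} and Proposition \ref{prop:SS} respectively.

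The set $E$ is obtained from the full joint spectrum by projection. (As usual, infinite exponents are accommodated by the coordinates $1/(1+\omega)$.) Since $\Z$ is not a finite union of points and intervals, no o-minimal expansion of the real field defines that spectrum.
\end{proof}

\section{Linked computations}\label{sec:machines}

We turn to Theorem \ref{thm:undec}. The abbreviations of \S\ref{sec:lag} are no longer in force.

A \emph{counter machine} has finitely many states, and $n$ counters with values in $\Z_{\ge0}$. Each state other than the halting state carries one instruction, which also prescribes the next state. An \emph{increment} adds $1$ to a given counter. A \emph{test} branches according to whether a given counter is zero, and subtracts $1$ from it if it is not. A \emph{pause} leaves the counters unchanged.

Since $\mathcal H$ is recursively enumerable, there is a machine which, started with counters $(k,0,\dots,0)$, halts if and only if $k\in\mathcal H$ \cite{Mi}. By inserting pauses, and increments of an otherwise unused counter, we arrange that:
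\begin{itemize}
\item the initial instruction is an increment;
\item every test and every pause is followed by an increment;
\item every infinite computation contains infinitely many pauses.
\end{itemize}

A \emph{configuration} is a vector $\alpha=(\mathbf e,\xi,\tau)$. Here $\mathbf e$ is the standard basis vector indexed by a state, $\xi\in[0,1]^n$, and $\tau\in[0,1]$ is a clock. A counter value $a$ is coded by the coordinate $2^{-a}$ of $\xi$. Let $\iota(\theta)$ be the configuration with the initial state, $\xi=(\theta,1,\dots,1)$ and $\tau=1$.

\begin{defn}[Legal moves]
A \emph{legal move} is a triple $(b,\alpha,\alpha')$, consisting of a bit and two configurations, of one of the following kinds, according to the instruction carried by the state of $\alpha$.
\begin{enumerate}
\item Increment of counter $l$: $b=0$ and $\xi'_l=\xi_l/2$.
\item Test of counter $l$, nonzero branch: $b=0$ and $\xi'_l=2\xi_l\le1$.
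\item Test of counter $l$, zero branch: $b=1$ and $\xi'_l=\xi_l=1$.
\item Pause: $b=0$.
\item \emph{Restart}, allowed only at a pause: $b=1$, $\tau=0$, and $\alpha'=\iota(\theta)$ for some $\theta\in[0,1]$.
\end{enumerate}
In cases (1)--(4) the state changes as the machine prescribes, $\tau'=\tau/2$, and the coordinates of $\xi$ not mentioned are unchanged.
\end{defn}

The legal moves with a given source state and a given bit are all of one kind, and they form a rational polytope, possibly empty. Let $\zeta_1,\dots,\zeta_h$ be the vertices of all these polytopes. For $v\in\R^h$ write $|v|=\sum_w v_w$ (a linear form), and put $V=\{v\ge0:|v|=1\}$. Define rational linear maps $b,\src,\tgt$ on $\R^h$ by
\[
\sum_{w=1}^h v_w\zeta_w=(b(v),\src(v),\tgt(v)).
\]
A vertex of a restart polytope has $\theta\in\{0,1\}$. For $\nu=0,1$, let $g_\nu(v)$ be the sum of the $v_w$ over the restart vertices with $\theta=\nu$.

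\begin{lem}\label{lem:linked}
Let $k\in\Z_{\ge0}$, and put $\theta_1=2^{-k}$, $\theta_0=1-2^{-k}$.
\begin{enumerate}
\item[(a)] Suppose that $v^0,v^1,\ldots\in V$ satisfy $g_\nu(v^0)=\theta_\nu$ for $\nu=0,1$, and
\[
\src(v^{i+1})=\tgt(v^i),\qquad b(v^{i+1})\in\{0,1\}\qquad(i\ge0).
\]
Then $k\notin\mathcal H$.
\item[(b)] If $k\notin\mathcal H$, there are $v^0,v^1,\ldots\in V$ such that:
\begin{itemize}
\item $\src(v^{i+1})-\tgt(v^i)\to0$;
\item $b(v^i)\in\{0,1\}$, and no two consecutive bits equal $1$;
\item each coordinate of $v^i$ vanishes for infinitely many $i$;
\item $(b,g_0,g_1)(v^i)=(1,\theta_0,\theta_1)$ for infinitely many $i$, and $g_0(v^i)=g_1(v^i)=0$ for all other $i$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
(a) We show by induction that the machine runs for at least $i$ steps on input $k$, and that $\tgt(v^i)$ codes the resulting state and counters, with clock $2^{-i}$. The vector $v^0$ is supported on restart vertices, so $\tgt(v^0)=\iota(2^{-k})$.

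Assume the assertion for $i$. The state coordinate of $\src(v^{i+1})$ is then a vertex of the standard simplex, and $b(v^{i+1})$ is an endpoint of $[0,1]$. By extremality, all $\zeta_w$ with $v^{i+1}_w>0$ have this source state and this bit. They lie in a single polytope, so $v^{i+1}$ represents a legal move. In particular the machine has not halted. The move is not a restart, because the clock is positive. It is therefore the next step of the computation.

(b) For $a=1,2,3,\dots$ in turn, run the computation from $\iota(2^{-k})$ until it reaches a pause for the $a$-th time. Then replace the clock by $0$ and restart with $\theta=2^{-k}$. Link these segments into one sequence of legal moves. Let $v^i$ express the $i$-th move as a convex combination of the vertices of its own polytope.

The only mismatches occur when the clock is replaced by $0$, and they tend to $0$ as the segments lengthen. A move with bit $1$ is always followed by an increment, which has bit $0$. Two different polytopes are used infinitely often, namely that of the initial instruction and some restart polytope. So each coordinate vanishes infinitely often. The last property holds by the definition of $g_0$ and $g_1$.
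\end{proof}

\section{Simulation by templates and undecidability}\label{sec:simulation}

Let $d\ge2h+7$ and $j=h+3$. We store two vectors of $\R^h$ in a point $P\in\R^d$, one below the pair $P_j,P_{j+1}$ and one above it. To do so, define the linear forms $q=P_1+\dots+P_d$, $\gamma_l=P_{l+1}-P_l$ and, for $1\le w\le h$,
\begin{align*}
s&=P_2/4,& X_w&=P_{2+w}-2^{2+w}s,\\
t&=P_{j+2}/2^{j+2},& Y_w&=P_{j+2+w}-2^{j+2+w}t .
\end{align*}
Thus $s,X$ involve only indices in $[2,j-1]$, and $t,Y$ only indices in $[j+2,d-2]$. Put
\[
\kappa=\tfrac49+2^{d-1}-2+\tfrac13\,2^{d+1}.
\]
We shall enforce the following conditions.
\begin{enumerate}
\item[(C0)] At all times, $P_d\le2^dt$.
\item[(C1)] At $j$-contacts,
\[
s=3t,\qquad |X|=s,\qquad |Y|=t,\qquad \src(X)=3\tgt(Y).
\]
\item[(C2)] At $(d-1)$-contacts, which we call \emph{top contacts},
\begin{gather*}
s=t,\qquad X=Y,\qquad Y\ge0,\qquad |Y|=t,\\
9P_1=12t-8b(Y),\qquad 3P_d\ge2^dt,\qquad q\ge\kappa t .
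\end{gather*}
\end{enumerate}
Write (C1) and (C2) as systems $F\ge0$, with $F$ ranging over finite sets $\mathcal F_j$ and $\mathcal F_{d-1}$ of rational linear forms. Each scalar equation contributes two opposite forms. Let $C_0$ be an integer bounding the absolute values of all coefficients of these forms, and of the forms $\theta q-\kappa g_\nu(Y)$ with $0\le\theta\le1$ and $\nu=0,1$. Put $C=2^{d+3}C_0$.

\begin{defn}[The map $T$]
The components of $T$ are, first, the forms
\begin{equation}\label{eq:constraints}
2^dt-P_d\qquad\text{and}\qquad F+C\gamma_l\quad(l\in\{j,d-1\},\ F\in\mathcal F_l),
\end{equation}
and, last, the three forms
\[
G_0=C\gamma_{d-1}-\kappa g_0(Y),\qquad G_1=C\gamma_{d-1}-\kappa g_1(Y),\qquad G_2=G_0+G_1+\gamma_{d-1}.
\]
\end{defn}

The map $T$ is rational and does not depend on $k$. Fix $k$, let $\theta_0,\theta_1$ be as in Lemma \ref{lem:linked}, and put $\mathbf a=(0,\dots,0,-\theta_0,-\theta_1,-1)$. By Theorem \ref{thm:roy}, the next two propositions prove Theorem \ref{thm:undec}.

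\begin{prop}
If $k\notin\mathcal H$, there is a template $P$ with $\mu_T(P)=\mathbf a$.
\end{prop}

\begin{proof}
Take $(v^i)$ from Lemma \ref{lem:linked}(b). For $v\in V$ define $\pi(v)\in\R^d$ by
\[
\pi_l(v)=\begin{cases}
(12-8b(v))/9&\text{if }l=1,\\
2^l+v_w&\text{if }l=2+w\text{ or }l=j+2+w,\ 1\le w\le h,\\
2^l&\text{otherwise.}
\end{cases}
\]
The $i$-th \emph{step} of $P$ will lead from $p=3^i\pi(v^i)$ to $p'=3^{i+1}\pi(v^{i+1})$. We have
\begin{equation}\label{eq:chain}
p_1<p_2<p_3<p_2'<p_4<p_3'<\dots<p_d<p'_{d-1}<p'_d ,
\end{equation}
and consecutive terms differ by at least $3^i$. Indeed $p_l'-p_{l+1}\ge(2^l-1)3^i$ and $p_{l+2}-p_l'\ge(2^l-3)3^i$ for $l\ge2$, and the remaining gaps are clear.

If $b(v^{i+1})=0$, then $p_1'=p_2$, and the step begins by raising $P_1$ to $p_2$. If $b(v^{i+1})=1$, then $b(v^i)=0$, so $p_1'=p_1$ and we leave $P_1$ alone. Next, for $l=2,\dots,d-1$ in turn,
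\[
\text{raise $P_l$ to $p_{l+1}$,\quad then $P_{l+1}$ to $p_l'$,\quad then $P_l$ to $p_l'$.}
\]
Let $J_l$ be the closed time interval occupied by the last two of these three motions. End the step by raising $P_d$ to $p'_d$. By \eqref{eq:chain} the components stay ordered, and the slope passes to a higher index only at a contact. So $P$ is a template. During the $i$-th step, $3^i\le q\le2^{d+3}3^i$.

Let $l\in\{j,d-1\}$. During the motions immediately before and after $J_l$, the gap $\gamma_l$ equals the distance to $J_l$. At all other times of the step outside $J_l$, \eqref{eq:chain} gives $\gamma_l\ge3^i$. If a form $F$ has coefficients bounded by $C_0$, then $F(P)$ is $C_0$-Lipschitz, and $|F(P)|\le C3^i$ during the step. Hence, for $\eta\ge0$,
\begin{equation}\label{eq:penalty}
F\ge-\eta\text{ on }J_l\quad\Longrightarrow\quad F+C\gamma_l\ge-\eta\text{ during the whole step}.
\end{equation}

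We now compute the exponents. Before $J_{d-1}$ we have $P_d=2^d3^i$ and $t\ge3^i$. From then on, $P_d\le2^d3^{i+1}$ and $t=3^{i+1}$. So (C0) holds, with equality at the start of each step.

On $J_j$ we have $s=3^{i+1}$, $X=sv^{i+1}$, $t=3^i$ and $Y=tv^i$. So every $F\in\mathcal F_j$ is $o(3^i)$ there.

On $J_{d-1}$ we have $s=t=3^{i+1}$, $X=Y=tv^{i+1}$ and $P_1=p_1'$. At its left endpoint,
\[
P_{d-1}=P_d=2^dt/3,\qquad q=\big(\kappa+\tfrac89(1-b(v^{i+1}))\big)t .
\]
So every $F\in\mathcal F_{d-1}$ is nonnegative on $J_{d-1}$. By Lemma \ref{lem:linked}(b), each of them vanishes at the left endpoint for infinitely many $i$.

Since $\gamma_l=0$ at the left endpoint of $J_l$, \eqref{eq:penalty} shows that all forms in \eqref{eq:constraints} have exponent exactly $0$.

Finally, $\theta_\nu q-\kappa g_\nu(Y)\ge0$ on $J_{d-1}$. By \eqref{eq:penalty}, $G_\nu\ge-\theta_\nu q$ at all times for $\nu=0,1$, and hence $G_2\ge-q$. All three inequalities are equalities at the left endpoint of $J_{d-1}$ whenever $v^{i+1}$ represents a restart. Thus $\mu_T(P)=\mathbf a$.
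\end{proof}

\begin{prop}
If some template $P$ has $\mu_T(P)=\mathbf a$, then $k\notin\mathcal H$.
\end{prop}

\begin{proof}
Choose $q_n\to\infty$ with $G_2(P(q_n))/q_n\to-1$, and let $Q$ be an accumulation point of $P$ along a subsequence. From now on all forms are evaluated on $Q$. For every $q>0$ we have $T(Q(q))\ge q\mathbf a$ coordinatewise, so $Q$ satisfies (C0), (C1) and (C2) exactly. In particular $2^dt\ge Q_d\ge q/d$, so $t$ is positive and tends to infinity. Each top contact carries a vector $Y/t\in V$, which we call its \emph{label}.

At $q=1$ we have $G_0\ge-\theta_0$, $G_1\ge-\theta_1$ and $G_0+G_1+\gamma_{d-1}=-1$. Hence $1$ is a top contact, and $\kappa g_\nu(Y)=\theta_\nu$ there. By (C2),
\[
1\ge\kappa t=\kappa|Y|\ge\kappa g_0(Y)+\kappa g_1(Y)=1 .
\]
So the label $v^0$ at $q=1$ satisfies $g_\nu(v^0)=\theta_\nu$. By Lemma \ref{lem:linked}(a), it remains to prove the following.

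\begin{claim}
If $v$ is the label of a top contact, then some top contact has a label $v'$ with $\src(v')=\tgt(v)$ and $b(v')\in\{0,1\}$.
\end{claim}

We first make two observations. While $t$ is constant, the coordinates of $Y$ are nondecreasing. So $Y$ takes the same value at any two times with equal $t$ and equal $|Y|$. The same holds for $X$ with $s$ and $|X|$.

Also, the top contacts are unbounded. Otherwise there would be none after some $q'$. We could then choose $q'<\bar q<q''$ with $t(\bar q)>t(q')$ and $Q_d(q'')>Q_d(\bar q)$, contradicting Lemma \ref{lem:switch} with $l=d-1$.

Now take a top contact with label $v$, and let $t_0$ be the value of $t$ there. Let $q'$ be the last top contact with $t=t_0$. By the first observation its label is again $v$.

Let $q''>q'$ be any top contact. Suppose that $(q',q'')$ contains no $j$-contact, and take $q_*$ from Lemma \ref{lem:switch} with $l=j$. Then $q_*$ is a top contact, and
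\[
s(q_*)=s(q')=t_0<t(q'')=t(q_*),
\]
contrary to (C2). So there is a $j$-contact $\bar q\in(q',q'')$, and
\begin{equation}\label{eq:triple}
t(q'')=s(q'')\ge s(\bar q)=3t(\bar q)\ge3t_0 .
\end{equation}
Since $t$ is continuous, there is therefore a first top contact after $q'$. Let $q''$ be this one. Taking $q_*$ from Lemma \ref{lem:switch} with $l=d-1$, and using (C2) and (C0), we get
\[
2^dt(q'')\le3Q_d(q'')=3Q_d(q_*)\le3\cdot2^dt(q_*)=3\cdot2^dt_0 .
\]
Thus equality holds throughout \eqref{eq:triple}. Let $v'$ be the label of $q''$. By the first observation,
\[
Y(\bar q)=Y(q')=t_0v,\qquad X(\bar q)=X(q'')=3t_0v' .
\]
Condition (C1) at $\bar q$ now reads $\src(v')=\tgt(v)$.

It remains to consider the bit. We know that $b(v),b(v')\in[0,1]$, and (C2) gives
\[
Q_1(q')\le\tfrac43t_0,\qquad Q_2(q')=4t_0,\qquad Q_1(q'')=\big(4-\tfrac83b(v')\big)t_0 .
\]
If $(q',q'')$ contains a $1$-contact, then $Q_1(q'')\ge Q_2(q')$, so $b(v')=0$. Otherwise take $q_*$ from Lemma \ref{lem:switch} with $l=1$. It is a top contact with $t=3t_0$, so $q_*=q''$. Hence $Q_1(q'')=Q_1(q')\le\frac43t_0$, and $b(v')=1$. This proves the claim and the proposition.
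\end{proof}

\end{document}
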